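\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\K{{\mathbb K}}\def\R{{\mathbb R}}
\def\cC{{\mathcal C}}\def\cF{{\mathcal F}}\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}\def\cW{{\mathcal W}}\def\fE{{\mathfrak E}}
\def\bS{{\mathbf S}}
\def\GL{{\rm GL}}\def\Tr{{\rm Tr}}\def\Trd{{\rm Trd}}\def\Nrd{{\rm Nrd}}
\def\End{{\rm End}}\def\Lef{{\rm Lef}}\def\St{{\rm St}}\def\pr{{\rm pr}}

\title[Lefschetz formula and simple algebras]
{The Lefschetz formula and the adeles class space of a central simple algebra}
\author{Claude}
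\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper extends the cohomological Lefschetz trace formula of Connes, Consani and Marcolli \cite{CCM} from a global field $\K$ to the central simple algebras over $\K$. Let $D$ be such an algebra, of degree $n$. The adeles class space $\A/\K^*$ is replaced by $X_D=D_\A/D^*$, on which the non-abelian group $D_\A^*$ acts. Hecke $L$-functions are replaced by the standard $L$-functions of the cuspidal representations of this group. Our aim is to realize all their zeros in one cohomology group $H^1(X_D)$, and to compute traces on this group from the periodic orbits in $X_D$.

We draw on three lines of earlier work. The first is the case $n=1$. Connes \cite{Co99} realized the critical zeros of Hecke $L$-functions on the adeles class space, and interpreted the terms of the explicit formula as contributions of periodic orbits. Meyer \cite{Me} passed to nuclear spaces, where every zero appears. The trace formula and the positivity criterion were then put in cohomological form in \cite[Theorems 4.16 and 6.1, Proposition 6.2]{CCM}. The second line concerns $n>1$. Connes presents his construction in \cite{Co00} as a refinement of the automorphic trace formula. Soul\'e \cite{So} and Deitmar \cite{De} extended the Hilbert space realization to automorphic $L$-functions. Their results see only the critical zeros and have no geometric side, and Meyer leaves the automorphic case open. The third line is local. Burnol introduced the conductor operator \cite{Bu99} and used it to prove the local trace formula for the Hamilton quaternions \cite{Bu01}. We know of no earlier global Lefschetz formula on $X_D$ for $n>1$.

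We first show that, for every $D$ and every global field, test functions act on $H^1(X_D)$ by trace class operators. The trace is a sum over all zeros of all cuspidal $L$-functions, with their multiplicities (Theorem \ref{spectral}). When $D$ is a division algebra we then prove the formula (Theorem \ref{main})
\begin{equation}\label{intro}
\Tr(f|H^0)-\Tr(f|H^1)+\Tr(f|H^2)+\Phi(f)=\sum_{\{\gamma\}}\cL_\gamma(f).
\end{equation}
The sum runs over the conjugacy classes of $D^*$, and each term is a finite sum of absolutely convergent integrals. If $\gamma$ generates a separable field $E$ of degree $n$, then
$$\cL_\gamma(f)=\sum_{w\in\Sigma_E}\int'_{E_w}f_\gamma(t)\,d^*t .$$
This is the geometric side of the abelian formula \emph{for the field $E$}, applied to a function $f_\gamma$ built from orbital integrals of $f$. The term $\Phi$ is a new feature. It is an explicit contribution of the non-generic representations. It vanishes for matrix algebras but not for quaternion division algebras. For $D=\K$ one recovers the formula of \cite{CCM}.

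The main step is a local identity (Theorem \ref{local}), which computes the action of the conductor operator on orbital integrals. Its kernel is the inverse of the resultant of two characteristic polynomials, which is the Atiyah--Bott weight of a periodic orbit. A precedent for spherical functions is Drinfeld's computation of orbital integrals \cite[Chapter 4]{Lau}. We normalize orbital integrals as in \cite{FLN}.

For an arbitrary $D$ we show that the left side of \eqref{intro} is the cuspidal trace of a compactly supported function whose elliptic orbital integrals are the $\cL_\gamma(f)$ (Theorem \ref{flat}). For $D=M_n(\K)$, positivity of the trace pairing is equivalent to the Riemann Hypothesis for all cuspidal representations of $\GL_n$ (Proposition \ref{positivity}). We do not prove this positivity for number fields. Also, for matrix algebras we obtain the sum over conjugacy classes only for special test functions (Corollary \ref{split}). For general ones Arthur's trace formula has further terms, which we do not evaluate.

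\section{A look at the abelian case}

Throughout, $\K$ is a global field, $\Sigma_\K$ is its set of places, $\A$ is its ring of adeles, and $\alpha=\prod\alpha_v$ is a non-trivial character of $\A/\K$. In positive characteristic $q$ is the number of constants.

\subsection{The explicit formula}

Let $E$ be a local field with a non-trivial additive character. Fourier transforms use the self-dual measure, and $d^*t$ is normalized by $\int_{1\le|t|\le T}d^*t\sim\log T$. Tate's functional equation gives, for $-1<\Re b<0$,
\begin{equation}\label{tate}
\int_E|y|^b\,\hat k(y)\,dy=c_E(b)\int_E k(t)|t|^{-b}d^*t,\qquad c_E(b)=-b+O(b^2).
\end{equation}
The principal value $\int'_Ek(t)\,d^*t$ of \cite{Co99,CCM} is the distribution whose Fourier transform is $-\log|y|$. It agrees with $d^*t$ away from $0$. It is therefore defined when $k$ is integrable, compactly supported and smooth near $0$. For such $k$,
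\begin{align}
c_E(b)\int k(t)|t|^{-b}d^*t&=k(0)-b\int'k(t)\,d^*t+O(b^2)\qquad(b\uparrow0),\label{pv1}\\
\int'k(at)\,d^*t&=\int'k(t)\,d^*t-k(0)\log|a|.\label{pv2}
\end{align}
After twisting the action by $|\cdot|^{1/2}$, the trace formula of \cite{CCM} reads
\begin{equation}\label{abelian}
\hat h(-\tfrac12)-\Tr(h|H^1)+\hat h(\tfrac12)=\sum_{v\in\Sigma_\K}\int'_{\K_v}\frac{h(1-t)}{|1-t|^{1/2}}\,d^*t ,
\end{equation}
where $h\in C_c^\infty(\A^*/\K^*)$ and $\hat h(z)=\int h(g)|g|^zd^*g$.

\subsection{Standard $L$-functions}

Put $G=D^*$, with groups of points $G_\K$, $G_v$, $G_\A$. We write $|x|=|\Nrd\,x|$, both locally and globally, and $G^1\subset G_\A$ for the kernel of $|\cdot|$. The Fourier transform on $D_\A$ uses the character $\alpha(\Trd\,xy)$. The symbol $K_0$ denotes a standard maximal compact subgroup. The Hecke algebra $\cH$ is the restricted tensor product of the algebras $\cH(G_v)$ of $K_0$-finite functions in $C_c^\infty(G_v)$.

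For a representation $\pi$ put $\pi_z=\pi\otimes|\cdot|^z$. We abbreviate the Godement--Jacquet factors at the central point by
$$L(\pi)=L(\tfrac12,\pi),\qquad \Gamma(\pi)=\gamma(\tfrac12,\pi)=\varepsilon(\pi)L(\tilde\pi)/L(\pi).$$
Thus $L(\pi_z)=L(\frac12+z,\pi)$. Global $L$-functions include the archimedean factors. We use the following results of \cite{GJ}; for characters see also \cite[Chapter XI]{We}.
\begin{itemize}
\item The integrals $\int\xi(g)c(g)|g|^{z+n/2}d^*g$, with $\xi$ a Schwartz function and $c$ a coefficient of $\pi$, are entire multiples of $L(\pi_z)$. A finite sum of them equals $L(\pi_z)$. They satisfy the local and global functional equations.
\item On any subquotient of an induced representation, $\Gamma$ is the product of the factors of the inducing data. On an irreducible induced representation the same holds for $L$.
\item For cuspidal $\pi$ the function $L(\pi_z)$ has finite order and is entire, with one exception. If $D$ is a division algebra, there are simple poles at the two characters $|\cdot|^{\pm n/2}$.
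\end{itemize}
When $D$ is a division algebra, all automorphic representations count as cuspidal. Cuspidal representations are counted with their multiplicity, which is one for number fields \cite{BR}. We fix a set $\Pi$ of unitary representatives for them modulo the twists $\pi\mapsto\pi_z$. For a cuspidal $\sigma$, unitary or not, let $m(\sigma)\ge0$ be the order of the zero of $L(s,\sigma)$ at $s=\frac12$. The zeros $\rho$ of $L(s,\pi)$ thus correspond to the representations $\sigma=\pi_{\rho-1/2}$ with $m(\sigma)>0$.

\subsection{A dictionary}

The objects of the next sections match those of \cite{CCM} as follows.
\begin{center}
\begin{tabular}{|c|c|}
\hline
$\A/\K^*$ & $X_D=D_\A/G_\K$\\ \hline
Ideles class group & $Y=G_\A/G_\K$\\ \hline
Hecke characters & Cuspidal representations\\ \hline
Places of $\K$ & Pairs $(\gamma,w)$, with $w$ a place of $\K(\gamma)$\\ \hline
Weight $1/|1-u|_v$ & Weight $1/|P_g(\gamma)|_w$\\ \hline
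\end{tabular}
\end{center}
Here and below $P_g$ is the reduced characteristic polynomial of $g$.

\section{The adeles class space of a simple algebra}

\subsection{The restriction map}

The group $G_\A$ acts on functions on $Y$ by $\vartheta(g)\varphi(y)=\varphi(g^{-1}y)$. For a function field, let $\bS(Y)$ be the space of locally constant, compactly supported cuspidal functions. For a number field, let $\bS(Y)$ consist of the smooth cuspidal functions $\varphi$ that are fixed by some compact open subgroup $U$ of the finite adelic points, and satisfy $|y|^a\vartheta(X)\varphi\in L^2(Y)$ for all $a\in\R$ and all $X$ in the enveloping algebra.

In the number field case we use coordinates. Write $G_\A=G^1\times\R_+^*$ with $\R_+^*$ central, and take the elements of $\Pi$ trivial on $\R^*_+$. Fix $U$ and a $K_0$-invariant Laplacian $\Delta=1-\sum X_i^2$ on the archimedean part of $G^1$. Choose an orthonormal basis of $K_0$-finite vectors $e_j\in\pi_j\in\Pi$ of $L^2_{\rm cusp}(G^1/G_\K)^U$, with $\Delta e_j=\lambda_je_j$. By the standard estimates for cusp forms, $\sum\lambda_j^{-N_0}<\infty$ for some $N_0$, and the product of $e_j$ with a given power of the height is bounded by a power of $\lambda_j$. The functions
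$$\varphi_j(z)=\int_Y\varphi(y)\overline{e_j(y)}\,|y|^z\,dy$$
identify $\bS(Y)^U$ with the nuclear Fr\'echet space of sequences of entire functions for which all the norms
$$\|\varphi\|_{a,N}=\sup_{j,\ |\Re z|\le a}(\lambda_j+|z|)^N|\varphi_j(z)|$$
are finite. The group acts on the value at $z$ through $\bigoplus_\pi\pi_z$.

Let $\cS_0\subset\cS(D_\A)$ be defined by $\xi(0)=\hat\xi(0)=0$. For $\xi\in\cS_0$, let $\fE\xi$ be the cuspidal projection, on each fibre of $|\cdot|$, of the function
\begin{equation}\label{sum}
g\mapsto|g|^{n/2}\sum_{\gamma\in G_\K}\xi(g\gamma).
\end{equation}
The map $\fE$ is equivariant when $g$ acts on $\cS(D_\A)$ by $\xi\mapsto|g|^{-n/2}\xi(g^{-1}\,\cdot)$.

\begin{lem}
The map $\fE$ sends $\cS_0$ into $\bS(Y)$.
\end{lem}

\proof By Poisson summation, \eqref{sum} differs from $|g|^{-n/2}\sum_{\gamma\in G_\K}\hat\xi(\gamma g^{-1})$ by sums over non-zero singular elements of $D$. Group these elements according to the right ideal (for $\hat\xi$, the left ideal) that they generate. The partial sum attached to an ideal is invariant under the adelic unipotent radical of the stabilizer of that ideal. Unfolding shows that the singular terms are orthogonal to cusp forms.

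For a function field, the first expression vanishes for large $|g|$ and the second for small $|g|$, which proves the claim. For a number field they decay faster than any given power of $|g|^{\pm1}$, at the cost of a power of the height that does not depend on $\xi$. So $(\fE\xi)_j(z)=O(\lambda_j^N)$ in each vertical strip, with $N$ independent of $\xi$. Apply this bound to the derivatives of $\xi$.
\endproof

\begin{defn}
Let $\cV=\fE(\cS_0)$ and $H^1=H^1(X_D)=\bS(Y)/\overline\cV$. The closure is taken in each $\bS(Y)^U$, and is omitted for function fields. If $D$ is a division algebra, $H^0$ and $H^2$ are the characters $|\cdot|^{-n/2}$ and $|\cdot|^{n/2}$ that make up $\cS(D_\A)/\cS_0$. Otherwise $H^0=H^2=0$.
\end{defn}

For $n=1$ this is the description of $H^1$ in \cite[Lemma 4.15]{CCM}.

\subsection{The cokernel}

Put $\Lambda_\pi(z)=p_\pi(z)L(\pi_z)$. Here $p_\pi=1$, except for the trivial representation of a division algebra. In that case $p_\pi$ is $z^2-n^2/4$ for a number field, and $(1-q^{z-n/2})(1-q^{-z-n/2})$ for a function field. So $\Lambda_\pi$ is entire and has the same zeros as $L(\pi_z)$.

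\begin{lem}\label{zeta}
Let $e\ne0$ be a $K_0$-finite vector in a cuspidal space $\pi\in\Pi$. The functions
$$Z(\xi,z)=\int_Y\fE\xi(y)\,\overline{e(y)}\,|y|^zdy,\qquad\xi\in\cS_0,$$
are entire multiples of $\Lambda_\pi$. Conversely, $\Lambda_\pi$ is a finite sum of such functions, multiplied in the function field case by powers of $q^z$.
\end{lem}

\proof For large $\Re z$ we have $Z(\xi,z)=\int_{G_\A}\xi(g)\overline{e(g)}|g|^{z+n/2}d^*g$. Moreover $\overline{e(g)}=\langle\pi(g)\delta,e\rangle$, where $\delta\ne0$ is the distribution vector given by evaluation at $1$. If $\xi$ is $K_0$-finite we may replace $\delta$ by a $K_0$-finite projection, and we get a Godement--Jacquet integral. The first claim follows by density.

For the converse, convolve $\xi$ on the right with functions supported in single cosets of $G^1$. By irreducibility, sums of such operations replace $\delta$ by any $K_0$-finite vector, up to the stated powers of $q^z$. So $L(\pi_z)$ is obtained from functions $\xi\in\cS(D_\A)$. It remains to move $\xi$ into $\cS_0$. If $\pi$ is not trivial, convolve $\xi$ on the left with an element of $C_c^\infty(G^1)$ of integral zero whose adjoint fixes $e$. If $\pi$ is trivial, apply the differential or difference operator with symbol $p_\pi$.
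\endproof

In the rest of this subsection $\K$ is a number field. Let $\cN$ be the closed subspace of those $\varphi\in\bS(Y)^U$ for which every quotient $\varphi_j/\Lambda_{\pi_j}$ is entire.

\begin{prop}\label{closure}
The closure of $\cV^U$ is $\cN$.
\end{prop}

\proof Lemma \ref{zeta} gives $\cV^U\subset\cN$. Fix $j$. By multiplicity one and Kaplansky's density theorem, the projection onto $e_j$ is a strong limit of a bounded sequence of operators $\vartheta(\phi_i)$ with $\phi_i\in C_c^\infty(G^1)$. Choose a bi-$U$-invariant $\phi_0\in C_c^\infty(G^1)$ that fixes $e_j$. Then $\vartheta(\phi_0)\vartheta(\phi_i)\varphi$ tends to $e_j\otimes\varphi_j$ in $\bS(Y)^U$. So the closure of $\cV^U$ is stable under this projection. It is also stable under the central $\R_+^*$. By Lemma \ref{zeta} it therefore contains $e_j\otimes\Lambda_{\pi_j}\psi$, for every entire $\psi$ that decays rapidly in vertical strips.

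Now let $\varphi\in\cN$. By Stirling's formula $\varphi_j/\Lambda_{\pi_j}=O(e^{C|z|})$ on vertical lines far from the origin. This quotient has finite order, so the bound holds in vertical strips by the Phragm\'en--Lindel\"of principle. We may thus take $\psi=e^{z^2/k}\varphi_j/\Lambda_{\pi_j}$. Letting $k\to\infty$ shows that $e_j\otimes\varphi_j$ is in the closure. Finally $\varphi$ is the sum of these components.
\endproof

The next lemma says that a single strip controls the topology of $H^1$. It is a Mellin version of the truncation used by Meyer \cite{Me}.

\begin{lem}\label{strip}
There is a linear map $\varphi\mapsto\varphi'$ of $\bS(Y)^U$ with $\varphi-\varphi'\in\cN$ and the following property. For all $a,N$ there are $C,N'$ such that $\|\varphi'\|_{a,N}\le C\|\varphi\|_{n+4,N'}$.
\end{lem}

\proof Let $A_j^+(z)$ and $A_j^-(z)$ be the products of $p_{\pi_j}(z)$ with the finite parts of $L(\frac12+z,\pi_j)$ and $L(\frac12-z,\tilde\pi_j)$. Both are entire multiples of $\Lambda_{\pi_j}$. By unitarity the Euler products give $|A_j^\pm|\gg1$ on $\pm\Re z\ge n+1$, uniformly in $j$. At level $U$ the conductors are bounded, and the archimedean parameters of $\pi_j$ are bounded by a power of $\lambda_j$. So the convexity bound gives $A_j^\pm(z)\ll(\lambda_j+|z|)^{M}$ in each vertical strip, with $M$ depending on the strip. Put
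$$I_j^\pm(b,z)=\frac1{2\pi i}\int_{\Re\zeta=\pm b}\frac{\varphi_j(\zeta)}{A_j^\pm(\zeta)}\,\frac{e^{(\zeta-z)^2}}{\zeta-z}\,d\zeta\qquad(b\ge n+1).$$
For $b>\pm\Re z$ this is independent of $b$. It then defines a sequence of entire functions $C_j^\pm(z)$, which belongs to $\bS(Y)^U$. Set
$$\varphi'_j=\varphi_j-A_j^+C_j^++A_j^-C_j^- .$$
For $|\Re z|\le n+3$ we estimate $\varphi_j'$ using $b=n+4$. For $|\Re z|\ge n+3$ we move both contours to $b=n+2$. One of them crosses the pole at $\zeta=z$, and the residue cancels $\varphi_j(z)$. What remains is $-A_j^+I_j^+(n+2,z)+A_j^-I_j^-(n+2,z)$. In both cases only the values of $\varphi_j$ on $|\Re\zeta|\le n+4$ occur, and the Gaussian kernel gives the bound.
\endproof

\subsection{The spectral side}

\begin{thm}\label{spectral}
Let $D$ be a central simple algebra over a global field. For $f\in C_c^\infty(G_\A)$ the operator $\vartheta(f)$ on $H^1(X_D)$ is of trace class, and
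\begin{equation}\label{spec}
\Tr(f|H^1)=\sum_\sigma m(\sigma)\,\Tr\,\sigma(f).
\end{equation}
The sum runs over all cuspidal representations and converges absolutely. The non-zero eigenvalues of $\vartheta(f)$ are those of the $\sigma(f)$, each repeated $m(\sigma)$ times.
\end{thm}

\proof Let $f$ be bi-invariant under $U$. Suppose first that $\K$ is a number field. Moving derivatives onto $f$ gives $\|\vartheta(f)\varphi\|_{a,N}\le C_{a,N}\|\varphi\|_{a,N_0}$. By Lemma \ref{strip}, the image of the neighborhood $\|\varphi\|_{n+4,N_0}\le1$ under $\vartheta(f)$ is bounded in $(H^1)^U$. This quotient is a nuclear Fr\'echet space. By Grothendieck's theorem (see \cite[\S2.1]{Me}), such an operator is nuclear of order $0$. Its eigenvalues are absolutely summable, and their sum is its trace.

For a zero $\rho$ of $\Lambda_\pi$ of order $m$, taking jets at $\rho$ gives an equivariant map from $(H^1)^U$ to
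$$J_{\pi,\rho}=(\pi^\infty)^U\otimes\C[z]/(z-\rho)^m.$$
This module has a filtration with $m$ quotients, all equal to the smooth $U$-fixed vectors of $\pi_\rho$. By Proposition \ref{closure} the map $(H^1)^U\to\prod J_{\pi,\rho}$ is injective. Its image contains $\bigoplus J_{\pi,\rho}$, as one sees from the vectors $e\otimes e^{z^2}\Lambda_\pi(z)(z-\rho)^{-k}$ with $1\le k\le m$. Hence each generalized eigenspace for a non-zero eigenvalue, being finite dimensional, is the direct sum of the corresponding spaces in the $J_{\pi,\rho}$. This proves the theorem for number fields.

Now let $\K$ be a function field, and let $a$ be an idele with $|a|\neq1$. Cusp forms of level $U$ have a common compact support modulo the center, so $\bS(Y)^U$ is free of finite rank over $\C[a^{\pm1}]$. Its completion at a maximal ideal is a finite sum $\bigoplus\sigma^U\otimes M_\sigma[[z]]$, where $M_\sigma$ is a multiplicity space and $g$ acts by $\sigma(g)|g|^z$. By Burnside's theorem and Nakayama's lemma, the Hecke algebra generates $\prod\End(\sigma^U)[[z]]$ over $\C[[z]]$. So the completion of $\cV^U$ has the form $\bigoplus\sigma^U\otimes N_\sigma$.

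Lemma \ref{zeta} applies to every copy of $\sigma$ in the cusp forms. It shows that $N_\sigma\subset z^{m(\sigma)}M_\sigma[[z]]$, and that no non-zero linear form on $M_\sigma$ kills the coefficients of $z^{m(\sigma)}$. By Nakayama's lemma the inclusion is an equality. Thus $(H^1)^U$ is finite dimensional, with the composition factors required by \eqref{spec}.
\endproof

\section{The local terms}

In this section $F$ is a local field with a non-trivial additive character $\psi$, and $A$ is a central simple $F$-algebra of degree $n$. We write $G=A^*$, $\ell(x)=\log|x|$ and $d^*x=dx/|x|^n$. Let $\|\cdot\|$ be a norm on $A$.

\subsection{Schwartz functions and orbital integrals}

We use three known facts about $G$ and its Levi subgroups.
\begin{itemize}
\item[(H1)] The Harish-Chandra Schwartz space $\cC(G)$ consists of the smooth functions whose two-sided derivatives are square integrable against all powers of $\omega(g)=1+\log^+\|g\|+\log^+\|g^{-1}\|$ \cite{Be}. For non-archimedean $F$, smooth means bi-invariant under an open subgroup.
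\item[(H2)] The irreducible tempered representations are the full induced representations $I(\sigma)$, with $\sigma$ square integrable on a Levi subgroup (classical for archimedean $F$; otherwise see \cite{DKV,Ba}). The Fourier transform identifies $\cC(G)$ with the Weyl invariant Schwartz families of operators on them \cite{Ar75,Wa}.
\item[(H3)] A function $T$ on the tempered dual is of the form $\pi\mapsto\Tr\,\pi(\phi)$, with $\phi\in\cH(G)$, provided two conditions hold \cite{CD,BDK}. It must vanish unless $\pi$ contains one of finitely many $K_0$-types. For each $\sigma$, the function $\lambda\mapsto T(I(\sigma_\lambda))$ of the unitary unramified twist $\lambda$ must be the Fourier transform of a smooth compactly supported function.
\end{itemize}
We write $O_\gamma$ for the orbital integral at $\gamma$.

\begin{lem}\label{tempered}
If $F[\gamma]$ is a product of fields, then $\phi\mapsto O_\gamma(|\phi|)$ is a continuous seminorm on $\cC(G)$.
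\end{lem}

\proof In characteristic zero this is due to Harish-Chandra \cite{HC66} and Clozel \cite{Cl}. For regular semisimple $\gamma$ it holds in every characteristic \cite{HC81}. The remaining case follows from Howe's conjecture, as in Clozel's work. Let $\Omega$ be the set of $g$ with $P_g$ in a small compact open neighborhood of $P_\gamma$. It is open, closed, invariant, and compact modulo conjugation.

Suppose that the regular semisimple orbital integrals of $\phi\in C_c^\infty(G)$ vanish on $\Omega$. Characters are locally integrable \cite{Le}, so all traces of $1_\Omega\phi$ vanish. Then $1_\Omega\phi$ is a sum of commutators \cite{HL}, and $O_\gamma(\phi)=0$. By \cite{BM}, the invariant distributions supported in $\Omega$ span a finite dimensional space of linear forms on $C_c^\infty(K_0\backslash G/K_0)$. On these functions $O_\gamma$ is therefore a finite combination of regular orbital integrals. This suffices, because $O_\gamma$ is positive and the majorants $\Xi\,\omega^{-r}$ that define $\cC(G)$ may be taken bi-$K_0$-invariant.
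\endproof

\begin{lem}\label{density}
Let $\phi\in\cC(G)$ be $K_0$-finite, with $\Tr\,\pi(\phi)=0$ for all tempered $\pi$. Then every continuous invariant linear form on $\cC(G)$ vanishes on $\phi$. The same holds for Levi subgroups.
\end{lem}

\proof Write $\phi=e\phi e$, where $e$ is the idempotent of a finite set of $K_0$-types. By (H2) and a partition of unity, we may assume that the Fourier transform of $\phi$ is supported near one tempered $\pi_0$. Put $N=\dim e\pi_0$. Since $\pi_0$ is irreducible, there are $a_1,\dots,a_{N^2}\in e\,\cC(G)e$ whose images form a basis of $\End(e\pi_0)$. They also give a basis for $\pi$ near $\pi_0$. Inverting the matrix $\Tr\,\pi(a_ia_j)$, we find $b_i\in e\,\cC(G)e$ which give the dual basis on the support of $\phi$. There we have $\sum\pi(a_i\phi b_i)=\Tr\,\pi(\phi)\cdot1=0$ and $\sum\pi(b_ia_i)=N$. Hence $N\phi=\sum_i[\phi b_i,a_i]$.
\endproof

\subsection{The conductor operator}

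For $\xi\in\cS(A)$, define $\xi_b$ by $\widehat{\xi_b}=|\cdot|^b\hat\xi$.

\begin{lem}\label{sobolev}
The map $b\mapsto|\cdot|^{n/2}\xi_b$ is holomorphic from the strip $|\Re b|<1/8$ to $\cC(G)$. It has polynomial growth on vertical lines.
\end{lem}

\proof The derivatives of $|\cdot|^{n/2}\xi_b$ have the same form, with $\xi$ replaced by a polynomial in $b$ with coefficients in $\cS(A)$. Also $\xi_b(x)$ is holomorphic in $b$. By (H1) it is enough to bound $\int\omega^r|\xi_b|^2dx$.

Recall that $|x|^{-\kappa}$ is locally integrable for $\kappa<1$. Put $k=|\cdot|^b\hat\xi$. For small $y$, split $A$ according as $|x|$ is larger or smaller than $C\|y\|^{1/2}(1+\|x\|)^{n-1}$. On the first set $|x+y|/|x|$ is within a power of $\|y\|$ of $1$. On the second, H\"older's inequality applies to $k(x)$ and $k(x+y)$ separately. We get
$$\|k(\cdot+y)-k\|_2\ll(1+|b|)\|y\|^{\kappa_0}$$
for some $\kappa_0>0$. By Plancherel's formula $(1+\|x\|)^{\kappa_0/2}\xi_b\in L^2(A)$. This handles the region $|x|\ge(1+\|x\|)^{-M}$, where $\omega\ll1+\log(1+\|x\|)$. On the complement $\xi_b$ is bounded, and $\omega^r\ll|x|^{-1/4}\le|x|^{-1/2}(1+\|x\|)^{-M/4}$. The last function is integrable for large $M$.
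\endproof

\begin{defn}
For $\phi\in C_c^\infty(G)$, put $\xi=|\cdot|^{-n/2}\phi$ and
$$W\phi=-\frac d{db}\Big|_{b=0}|\cdot|^{n/2+b}\xi_b\ \in\ \cC(G).$$
Equivalently, $W\phi(g)$ is the value at $t\mapsto|1-t|^{-n/2}\phi((1-t)g)$ of the distribution on $A$ whose Fourier transform is $-\ell$.
\end{defn}

For $n=1$, $W\phi(1)$ is the local term of \eqref{abelian}. For $n=1$ and for the Hamilton quaternions, $-W$ is Burnol's conductor operator and the next lemma is his \cite{Bu99,Bu01}. Put $\Gamma^*(\pi)=\frac d{dz}\log\Gamma(\pi_z)|_{z=0}$.

\begin{lem}\label{multiplier}
For tempered $\pi$ one has $\pi(W\phi)=\Gamma^*(\pi)\,\pi(\phi)$.
\end{lem}

\proof Let $\cF$ be the unitary operator on $L^2(G)$ that sends $|\cdot|^{n/2}\xi$ to $g\mapsto|g|^{-n/2}\hat\xi(g^{-1})$. For $\xi\in\cS(A)$ both functions lie in $\cC(G)$, and the functional equation says that $\pi(\cF\phi)=\Gamma(\pi)\pi(\phi)$. By the Plancherel theorem this identity extends to $L^2(G)$. For imaginary $b$, the function $\phi_b=|\cdot|^{n/2}\xi_b$ satisfies $\cF\phi_b=|\cdot|^{-b}\cF\phi$. Therefore
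$$\Gamma(\pi_b)\,\pi(|\cdot|^b\phi_b)=\Gamma(\pi)\,\pi(\phi)$$
for almost all $\pi$, and for all tempered $\pi$ by continuity. Differentiate at $b=0$.
\endproof

Note also that $L(\pi_z)$ has no pole in $\Re z\ge0$ when $\pi$ is tempered, because the zeta integrals converge there.

\subsection{The contribution of the periodic orbits}

Push the measure $|x|^{-n/2}\phi(x)\,dx$ forward by $x\mapsto P_x$, and let $\theta_\phi(P)$ be its density at a separable polynomial $P$. By Weyl's integration formula,
\begin{equation}\label{theta}
\theta_\phi(P_\gamma)=|\gamma|^{-n/2}\,|{\rm disc}\,P_\gamma|^{1/2}\,O_\gamma(\phi)
\end{equation}
when the measure on the centralizer comes from the self-dual measure of $F[\gamma]$. This defines $\theta_\phi$ for all $\phi\in\cC(G)$.

Let $\gamma\in G$ be regular semisimple. Write $E=F[\gamma]=\prod_wE_w$, and give each field $E_w$ the character $\psi\circ\Tr_{E_w/F}$. For $t\in E$ there is a unique monic polynomial $P_{\gamma,t}\in F[X]$ of degree $n$ with
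$$P_{\gamma,t}(\gamma)=t\,\gamma P'_\gamma(\gamma).$$
Thus $P_{\gamma,0}=P_\gamma$, and for $n=1$ we have $P_{\gamma,t}=X-(1-t)\gamma$. We embed $E_w$ in $E$ by setting the other components equal to zero.

\begin{thm}\label{local}
For $\phi\in\cH(G)$ and regular semisimple $\gamma\in G$,
\begin{equation}\label{loc}
\theta_{W\phi}(P_\gamma)=\sum_w\int'_{E_w}\theta_\phi(P_{\gamma,t})\,d^*t .
\end{equation}
\end{thm}

\proof In the first three steps $E$ is a field. Put $\xi=|\cdot|^{-n/2}\phi$ and $\delta=P'_\gamma(\gamma)$. On $E$ the function $|\cdot|$ is the module of $E$. Since $A$ is a right vector space over $E$, there is a function $\chi\ge0$ in $C_c^\infty(A\smallsetminus0)$ with $\int_{E^*}\chi(xe)\,d^*e=1$ for all $x\neq0$. Then
$$O(\xi)=\int_G\chi(x)\,\xi(x\gamma x^{-1})\,d^*x$$
is the orbital integral for the measure $d^*e$. We compute in two ways
$$J(b)=\int_G\chi(x)\,|x|^{-b}\,\xi_b(x\gamma x^{-1})\,d^*x .$$
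Let $\dot\xi=\partial_b\xi_b|_{b=0}$ and $\kappa=\int_G\chi(x)\ell(x)\xi(x\gamma x^{-1})\,d^*x$. Lemmas \ref{tempered} and \ref{sobolev} and dominated convergence give
\begin{equation}\label{J1}
J(b)=O(\xi)-b\kappa+b\,O(\dot\xi)+o(b)\qquad(b\uparrow0).
\end{equation}

\smallskip
\emph{Step 1: passage to the Fourier transform.} The map $(g,x)\mapsto x\gamma-gx$ from $A\times(A\smallsetminus0)$ to $A$ is a submersion. Indeed, an element $\eta$ orthogonal to the image of its differential satisfies $x\eta=0$ and $\gamma\eta=\eta g$. The right ideal $\eta A$ is then stable under $E$. Now $A$ is a simple module over $E\otimes A^{\rm op}\simeq M_n(E)$. So $\eta$ is zero or invertible, and $x\eta=0$ forces $\eta=0$. Consequently the image of $\xi(g)\chi(x)\,dg\,dx$ under this map is a function $\mu\in C_c^\infty(A)$. We claim that
\begin{equation}\label{J2}
J(b)=\int_A|\eta|^b\,\hat\mu(\eta)\,d\eta\qquad(-1<\Re b<0).
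\end{equation}

For fixed $y$, $\xi_b(y)$ is a zeta integral of the trivial representation. It is meromorphic in $b$, and has polynomial growth in vertical strips away from its poles. These poles have negative integral real part and lie in a set independent of $y$. For $\Re b<-n$ the functional equation gives $\xi_b(y)=c_A(b)\int\xi(g)|y-g|^{-n-b}dg$, with $c_A$ a gamma factor. In that range
\begin{align*}
J(b)&=c_A(b)\iint\chi(x)\xi(g)\,|x\gamma-gx|^{-n-b}dg\,dx\\
&=c_A(b)\int\mu(y)|y|^{-n-b}dy ,
\end{align*}
with absolute convergence. The last expression is the continuation of the right side of \eqref{J2}.

It remains to continue $J$ across the strip $-n-\frac12<\Re b<0$. Let $k_x(b)$ be the integrand of $J$, multiplied by a polynomial in $b$ (in $q_F^{-b}$ if $F$ is non-archimedean) that clears the poles in this strip. On both boundary lines $\int|k_x(b)|\,d^*x$ has polynomial growth. On the left this follows from the last display, and on the right from Lemmas \ref{tempered} and \ref{sobolev}. Write $k_x(b)$ as the Cauchy integral of $k_x(\zeta)e^{(\zeta-b)^2}/(\zeta-b)$ over the two lines. Fubini's theorem shows that $\int k_x(b)\,d^*x$ converges absolutely and is holomorphic in the strip. This proves \eqref{J2}.

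\smallskip
\emph{Step 2: the resultant.} Put $T_g\eta=\gamma\eta-\eta g$. This map is linear for left multiplication by $E$, and its determinant over $E$ is $P_g(\gamma)$. Let $B_g$ be its adjugate. We have $\hat\mu(\eta)=\int\xi(g)\hat\chi(T_g\eta)\,dg$. Changing variables in \eqref{J2} gives, for small $b<0$,
\begin{equation}\label{J3}
J(b)=\int\xi(g)\,|P_g(\gamma)|^{-1-b}\,\Psi(g,b)\,dg,\qquad\Psi(g,b)=\int|B_g\eta|^b\,\hat\chi(\eta)\,d\eta .
\end{equation}
We check that these integrals converge absolutely. One has $P_g(\gamma)=0$ exactly when $g=x\gamma x^{-1}$ for some $x\in G$. At such points $g\mapsto P_g(\gamma)$ is a submersion, so $|P_g(\gamma)|^{-1-b}$ is locally integrable. Let $\pr:A\to E$ be the orthogonal projection for the trace form. The map $T_\gamma$ vanishes on $E$ and has determinant $\delta$ on $E^\perp$. Hence
\begin{equation}\label{adj}
B_{x\gamma x^{-1}}\,\eta=\delta\,\pr(\eta x)\,x^{-1}.
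\end{equation}
It follows that $\eta\mapsto\Nrd(B_g\eta)$ is a non-zero form of degree $n$ for \emph{every} $g$. For a compact family of non-zero forms $Q$ of degree $n$, the functions $|Q|^{-1/2n}$ are uniformly locally integrable. To see this, make $Q$ monic in one variable, factor it, and use H\"older's inequality. This justifies \eqref{J3}. It also shows that $\Psi$ is jointly continuous, and holomorphic in $b$ near $0$.

We have $\Psi(g,0)=\chi(0)=0$. We claim that $\partial_b\Psi(g,0)$ does not depend on $g$. The functions $\int_{1/T\le|e|\le T}\chi(xe^{-1})\,d^*e$ tend boundedly to $1$ as $T\to\infty$. Taking Fourier transforms gives $\int_{E^*}\hat\chi(e\eta)|e|^nd^*e=0$ for $\eta\neq0$. So $\hat\chi$ has integral zero against any function invariant under left multiplication by $E^*$. The difference $\ell(B_g\eta)-\ell(B_{g'}\eta)$ is such a function, which proves the claim.

The image of $\hat\chi(\eta)\,d\eta$ under $\eta\mapsto\pr(\eta x)$ is the Fourier transform of the function $e\mapsto\chi(xe)$ on $E$. By \eqref{adj} and \eqref{tate},
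$$\Psi(x\gamma x^{-1},b)=c_E(b)\,|\delta|^b\int_{E^*}\chi(xe)\,|xe|^{-b}d^*e .$$
Together with the claim, this gives, for all $g$,
\begin{equation}\label{Psi}
\Psi(g,b)=c_E(b)\,|\delta|^b\bigl(1+bR(g,b)\bigr).
\end{equation}
Here $R$ is continuous, and $R(x\gamma x^{-1},0)=-\int\chi(xe)\ell(xe)\,d^*e$. In particular $O(\xi R(\cdot,0))=-\kappa$.

\smallskip
\emph{Step 3: the principal value.} Put $t(g)=P_g(\gamma)/\delta$. Write the image of $|\delta|^{-1}\xi(g)\,dg$ under $t$ as $k(t)\,|t|\,d^*t$. The function $k$ is integrable, compactly supported and smooth near $0$. Moreover $k(\gamma t)$ is a constant multiple of $\theta_\phi(P_{\gamma,t})$. For $e\in E$ near $\gamma$, we have $t(xex^{-1})=\gamma-e$ to first order. So Weyl's integration formula gives $k(0)=O(\xi)$.

By \eqref{pv1}, the positive measures $c_E(b)|\delta|^{-1}|t(g)|^{-1-b}dg$ therefore converge weakly to $O$ as $b\uparrow0$. Inserting \eqref{Psi} in \eqref{J3}, and using \eqref{pv1} for the main term, we get
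$$J(b)=k(0)-b\int'k(t)\,d^*t-b\kappa+o(b).$$
Comparison with \eqref{J1} yields $O(\dot\xi)=-\int'k(t)\,d^*t$. Since $W\phi=-|\cdot|^{n/2}(\dot\xi+\ell\xi)$, formula \eqref{pv2} gives
$$|\gamma|^{-n/2}O(W\phi)=\int'k(t)\,d^*t-k(0)\ell(\gamma)=\int'k(\gamma t)\,d^*t .$$
This is \eqref{loc}, multiplied by the constant above.

\smallskip
\emph{Step 4: descent.} In general the idempotents $e_w$ of $E$ define a Levi subgroup $M=\prod G_w$, where $G_w=(e_wAe_w)^*$. The component $\gamma_w$ generates a maximal subfield of $e_wAe_w$. Let $\phi_M$ be the normalized constant term of $\phi$. Let $W_w$ be the operator $W$ in the variable $G_w$; Lemma \ref{sobolev} holds with the other variables as parameters. By Lemma \ref{multiplier} and the multiplicativity of $\Gamma$, the functions $(W\phi)_M$ and $\sum_wW_w\phi_M$ have the same tempered traces. By Lemma \ref{density} they have the same orbital integrals.

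By \eqref{theta}, the descent formula for orbital integrals reads $\theta_\phi(\prod Q_w)=C\,\theta_{\phi_M}((Q_w)_w)$, with $C$ a constant. For $t\in E_w$ we have
$$P_{\gamma,t}=P_{\gamma_w,t}\prod_{w'\neq w}P_{\gamma_{w'}}.$$
Take the orbital integral of $\phi_M$ in the variables $w'\neq w$, and apply Steps 1--3 in $G_w$ to the resulting function. This identifies the contribution of $W_w\phi_M$ with the term of index $w$ in \eqref{loc}.
\endproof

\subsection{Compact supports}

The function $W\phi$ need not have compact support, even modulo the center. Its traces behave better.

\begin{lem}\label{pw}
Let $\phi\in\cH(G)$ and $\beta\in C_c^\infty(\R_+^*)$. There is $\phi^\beta\in\cH(G)$ with the same tempered traces as $\beta(|\cdot|)W\phi$. One can take $\phi^\beta=0$ if $A$ is split, $\psi$ is unramified, $\phi=1_{K_0}$, and the residue field is large in terms of the support of $\beta$.
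\end{lem}

\proof Let $\sigma=\sigma_1\otimes\dots\otimes\sigma_r$ be square integrable on a Levi subgroup. The function $\lambda\mapsto\Tr\,I(\sigma_\lambda)(\phi)$ is the Fourier transform of a smooth compactly supported function $u(x_1,\dots,x_r)$. Here $x_i$ runs over the values of $\ell$ on the $i$-th factor. Passing to $W\phi$ multiplies the trace by $\sum_i\Gamma^*(\sigma_{i,\lambda_i})$. So $u$ is replaced by $\sum_iw_i*u$, where $w_i$ is a distribution on the $i$-th axis. On the support of $w_i*u$, all variables except $x_i$ are bounded. Multiplication by $\beta(|\cdot|)$ multiplies this function by $\beta(e^{x_1+\dots+x_r})$, which bounds $x_i$ as well. Now apply (H3).

In the unramified case $u$ is supported at $0$, and $w_i$ is supported on the non-zero multiples of $\log q_F$. So the product vanishes when $q_F$ is large.
\endproof

\section{A cohomological Lefschetz trace formula}

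We return to the global setting, and write $W_v$ for the operator $W$ on $G_v$, taken with respect to $\alpha_v$. We state formulas for $f=\otimes f_v=f_v\otimes f^v$ and extend them to $\cH$ by linearity. Put
$$\Lef(f)=\Tr(f|H^0)-\Tr(f|H^1)+\Tr(f|H^2).$$

\subsection{The non-generic term}

A standard module of $G_v$ is a representation induced from essentially square integrable representations. We define its $L$-factor as the product of their $L$-factors. The standard modules form a basis of the Grothendieck group. For an irreducible $\sigma_v$ write $\sigma_v=\sum c_II$ in this basis. Each $I$ that occurs has the same gamma factor as $\sigma_v$, but its $L$-factor may differ. Let $p(\cdot)$ be the order of the pole of the local $L$-factor at $s=\frac12$.

\begin{defn}
Put $\Phi_v(\sigma_v)=\sum_Ic_I\bigl(p(I)-p(\sigma_v)\bigr)I$ and
$$\Phi(f)=\sum_{\pi\in\Pi}\ \sum_v\ \sum_{\sigma}\Tr\,\Phi_v(\sigma_v)(f_v)\ \Tr\,\sigma^v(f^v),$$
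where $\sigma$ runs over the distinct twists $\pi_z$ of $\pi$.
\end{defn}

The convergence of this sum is part of Theorem \ref{flat}. Cuspidal representations of $\GL_n$ are generic, so their local components are standard modules \cite{Sh,Ze,Vo}. Hence $\Phi=0$ for $D=M_n(\K)$.

\begin{rem}
For a quaternion division algebra only the characters $\chi\circ\Nrd$ contribute. At a split place such a character equals $I-\chi_v\otimes\St_v$, where $I$ is a principal series and $\St_v=C^\infty({\mathbb P}^1(\K_v))/\C$. The quotient $L(s,I)/L(s,\chi_v\otimes\St_v)$ has a simple pole at $\frac12$ if $\chi_v=1$, and is regular and non-zero there otherwise. Therefore
$$\Phi(f)=\sum_{v\ {\rm split}}\Tr\,\St_v(f_v)\sum_{\chi}(\chi\circ\Nrd)(f^v),$$
where $\chi$ runs over the characters of the compact group $\A^*/\K^*\K_v^*$. This distribution is not zero, so it cannot be dropped from \eqref{intro}.
\end{rem}

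\subsection{The geometric side}

Let $\gamma\in G_\K$ generate a field, and let $G_\gamma$ be its centralizer. We normalize the Haar measure of $G_{\gamma,\A}$ so that the set $1\le|x|\le T$ in $G_{\gamma,\A}/G_{\gamma,\K}$ has volume $\sim\log T$. Put
$$\cL_\gamma(f)=\sum_vO_\gamma(W_vf_v\otimes f^v).$$
Each integral converges absolutely by Lemma \ref{tempered}.

Suppose that $\gamma$ is regular, so that $E=\K(\gamma)$ is separable of degree $n$. Let $\kappa_v$ be the constant with $O_\gamma(\phi)=\kappa_v\theta_\phi(P_\gamma)$ on $G_v$. For a place $w$ of $E$ above $v$ and $t\in E_w$, put
$$f_\gamma(t)=\kappa_v\,\theta_{f_v}(P_{\gamma,t})\,O_\gamma(f^v).$$
Then $f_\gamma(0)=O_\gamma(f)$, and Theorem \ref{local} gives
\begin{equation}\label{regular}
\cL_\gamma(f)=\sum_v\sum_{w|v}\int'_{E_w}f_\gamma(t)\,d^*t .
\end{equation}
The principal values are taken with respect to $\alpha\circ\Tr_{E/\K}$.

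\begin{rem}
The terms of \eqref{regular} are attached to periodic orbits. Let $a^{(w)}\in\A_E\subset D_\A$ be the adele equal to $0$ at $w$ and to $1$ elsewhere. It is a periodic classical point of $E$ in the sense of \cite[Definition 8.3]{CCM}. Suppose that $g$ fixes its class in $X_D$, with $ga^{(w)}=a^{(w)}\gamma$. Then $g^v=\gamma$, and $P_{g_v}=P_{\gamma,t}$ for some $t\in E_w$. The normal space to the orbit of $a^{(w)}$ is $D_ve_w$. On it the map $x\mapsto x-gx\gamma^{-1}$ has module $|\gamma^{-n}P_{g_v}(\gamma)|_w$, a constant multiple of $|t|_w$. So the factor $1/|t|$ in $d^*t$ is the Atiyah--Bott weight.
\end{rem}

\subsection{The trace formula}

For a number field, $\int_{(c)}$ denotes $\frac1{2\pi i}$ times the integral over the line $\Re z=c$. For a function field and a given $\pi\in\Pi$, we integrate over a segment of length $2\pi/\log q$, and also divide by the number of $z$ modulo $2\pi i/\log q$ with $\pi_z\simeq\pi$. The cuspidal trace is
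$$\tau(f)=\sum_{\pi\in\Pi}\int_{(0)}\Tr\,\pi_z(f)\,dz .$$
For a number field this is the trace of $f|_{G^1}$ on $L^2_{\rm cusp}(G^1/G_\K)$.

\begin{thm}\label{flat}
Let $D$ be a central simple algebra over a global field, and let $f\in\cH$. There is $f^\flat\in\cH$ with $O_\gamma(f^\flat)=\cL_\gamma(f)$ for every $\gamma\in G_\K$ that generates a field, and
$$\Lef(f)+\Phi(f)=\tau(f^\flat).$$
\end{thm}

\proof Choose $\beta\in C_c^\infty(\R_+^*)$ such that $\beta(|g|^{-1})=1$ for $g$ in the support of $f^v$, for every $v$. Put
$$f^\flat=\sum_vf_v^\beta\otimes f^v .$$
This sum is finite by Lemma \ref{pw}. If $O_\gamma(f^v)\ne0$, then $\beta(|\gamma|_v)=1$ by the product formula. Lemmas \ref{tempered} and \ref{density} then give $O_\gamma(f_v^\beta)=O_\gamma(W_vf_v)$. This proves the first assertion, and shows that the sum defining $\cL_\gamma(f)$ is finite.

Fix $\pi\in\Pi$ and a place $v$. Put $h(z)=\Tr\,\pi_z(f)$ and $k(z)=\Tr\,\pi^v_z(f^v)$. For a standard module $I$ put $h_I(z)=k(z)\Tr\,I_z(f_v)$. These functions are entire. For a number field $h$ and $h_I$ decay rapidly in vertical strips, and for a function field they are periodic. If $J$ is $\pi_v$ or a standard module, set
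$$\cW(J,u)=\int_{(-c)}u\;d\log\bigl(\Gamma(J_z)L(J_z)\bigr)-\int_{(c)}u\;d\log L(J_z),$$
with $c$ large. We claim that
\begin{equation}\label{standard}
\int_{(0)}k(z)\,\Tr\,I_z(f_v^\beta)\,dz=\cW(I,h_I)
\end{equation}
for every standard module $I$. If $I$ is tempered, both contours can be moved to $\Re z=0$. By Lemma \ref{multiplier} the right side becomes $\int_{(0)}k(z)\Tr\,I_z(W_vf_v)\,dz$. By Fourier inversion this depends only on the restriction of $W_vf_v$ to a set where $\beta(|\cdot|)=1$. So it equals the left side. Both sides are entire in the unramified parameters of the inducing data, and \eqref{standard} follows in general.

Write $\pi_v=\sum c_II$, so that $h=\sum c_Ih_I$. Since $I$ and $\pi_v$ have the same gamma factor, the residue theorem gives
$$\cW(I,h_I)-\cW(\pi_v,h_I)=\Bigl(\int_{(c)}-\int_{(-c)}\Bigr)h_I\;d\log\frac{L(\pi_{v,z})}{L(I_z)} .$$
The residue at $z$ is $(p(I_z)-p(\pi_{v,z}))h_I(z)$. Multiply by $c_I$, sum over $I$ and use \eqref{standard}. We obtain
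\begin{equation}\label{onev}
\int_{(0)}\Tr\,\pi_z(f_v^\beta\otimes f^v)\,dz=\cW(\pi_v,h)+\sum_\sigma\Tr\,\Phi_v(\sigma_v)(f_v)\,\Tr\,\sigma^v(f^v),
\end{equation}
where $\sigma$ runs over the twists of $\pi$. By the Euler product and the global functional equation,
$$\sum_v\cW(\pi_v,h)=\Bigl(\int_{(-c)}-\int_{(c)}\Bigr)h\;d\log L(\pi_z).$$
This is the sum of $h$ over the poles of $L(\pi_z)$, minus its sum over the zeros. Now sum \eqref{onev} over $v$ and then over $\pi$. The poles give the traces on $H^0$ and $H^2$. The zeros give $-\Tr(f|H^1)$ by Theorem \ref{spectral}. These sums and the one defining $\tau(f^\flat)$ converge absolutely in $\pi$. Hence so does the sum defining $\Phi(f)$, and the formula follows.
\endproof

\begin{thm}\label{main}
Let $D$ be a central division algebra over a global field. For all $f\in\cH$,
$$\Tr(f|H^0)-\Tr(f|H^1)+\Tr(f|H^2)+\Phi(f)=\sum_{\{\gamma\}}\cL_\gamma(f).$$
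The sum runs over the conjugacy classes of $D^*$ and has finitely many non-zero terms. The regular terms are given by \eqref{regular}.
\end{thm}

\proof Every $\gamma\in D^*$ generates a field, and $G^1/G_\K$ is compact. With our measures, the Selberg trace formula reads $\tau(f^\flat)=\sum_{\{\gamma\}}O_\gamma(f^\flat)$, and this sum is finite. For a function field one applies it on $Y/a^{\mathbb Z}$, with $a$ an idele of norm $\neq1$, and averages over the characters of $a^{\mathbb Z}$. Now use Theorem \ref{flat}.
\endproof

For $D=\K$ we have $\Phi=0$, and the theorem is \eqref{abelian} with $h(x)=\sum_{\gamma}f(x\gamma)$.

\begin{cor}\label{split}
Let $\K$ be a number field and $D=M_n(\K)$ with $n\geq2$. Suppose that $f_v$ is a supercusp form at two finite places. Then
$$-\Tr(f|H^1)=\sum_{\{\gamma\}}\cL_\gamma(f),$$
where $\gamma$ runs over the conjugacy classes of $\GL_n(\K)$ that generate a field.
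\end{cor}

\proof A supercuspidal representation of $\GL_n(\K_v)$ has $L=1$, so $\Gamma^*$ is constant on its unramified twists. Hence $W_vf_v$ is again a compactly supported supercusp form at each of the two places. There we may take $f_v^\beta=\beta(|\cdot|)W_vf_v$. Every summand of $f^\flat$ is then a supercusp form at both places. On $\GL_n$, the orbital integrals of a supercusp form vanish outside the elliptic semisimple set. The simple trace formula \cite[Corollaries 7.3 and 7.4]{Ar88} therefore expresses $\tau(f^\flat)$ as the sum of the elliptic orbital integrals of $f^\flat$.
\endproof

\subsection{Weil positivity and the Riemann Hypothesis}

Put $f^*(g)=\overline{f(g^{-1})}$. The criterion of \cite[Proposition 6.2]{CCM} extends as follows.

\begin{prop}\label{positivity}
For $D=M_n(\K)$ the following conditions are equivalent.
\begin{itemize}
\item For every unitary cuspidal representation $\pi$ of $\GL_n(\A)$, all zeros of $L(s,\pi)$ lie on the line $\Re s=\frac12$.
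\item $\Tr(f*f^*|H^1(X_D))\ge0$ for all $f\in\cH$.
\end{itemize}
\end{prop}

\proof The first condition says that every $\sigma$ with $m(\sigma)>0$ is unitary. It implies the second by \eqref{spec}.

Assume the second condition, and let $f=f^*$. For every real polynomial $Q$ with $Q(0)=0$, we get $\sum Q(\lambda)^2\geq0$, where $\lambda$ runs over the eigenvalues of $\vartheta(f)$. Suppose that an eigenvalue $\lambda_0$ is not real. Let $Q_0$ be a real polynomial with $Q_0(\lambda_0)\neq0$ that vanishes at the eigenvalues of modulus $\ge|\lambda_0|/2$ other than $\lambda_0$ and $\bar\lambda_0$. Take $Q(x)=x^NQ_0(x)(ax+b)$, with real $a,b$ chosen so that $Q(\lambda_0)=i$. Then $|Q(x)|\ll2^{-N}|x|$ for $|x|\le|\lambda_0|/2$. The eigenvalues are summable, so $\sum Q(\lambda)^2<0$ for large $N$. This is a contradiction.

All eigenvalues are therefore real. By Theorem \ref{spectral}, $\Tr\,\sigma(f)$ is real whenever $f=f^*$ and $m(\sigma)>0$. So $\sigma$ has the same character as its Hermitian dual, and its central character is unitary. Writing $\sigma=\pi_z$, we get $\Re z=0$.
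\endproof

For function fields the first condition is a theorem of Lafforgue \cite{Laf}. The trace pairing on $H^1(X_{M_n(\K)})$ is thus positive in that case, for every $n$.

\end{document}
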